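\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Absorbing times and cutoff in Coxeter groups of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Metropolis walk on a finite Coxeter group moves up along each simple
reflection at rate $1$ and down at rate $q<1$. For $q=0$ it is the oriented swap
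process. We study this walk in type $D$, with an arbitrary rate at the fork of
the Coxeter diagram. For $q=0$ we construct a coupling in which the last swap
times of $D_n$ lie between those of $B_{n-1}$ and $B_n$. It follows that the
absorbing time undergoes a Baik--Ben Arous--P\'ech\'e transition, which answers a
question of He for the last remaining family of unbounded rank. For $0<q<1$ we
prove total variation cutoff and locate the mixing time up to an error
$O(\sqrt n\log^2 n)$; the proof also covers type $B$. Together with known
results, this shows that on every irreducible finite Coxeter group of large rank
the walk with equal rates reaches equilibrium at time $(2+o(1))h/(1-q)$, where
$h$ is the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Oriented Swap Process} (OSP) reverses a list of $n$ numbers by swapping
adjacent increasing pairs at random times. Angel, Holroyd and Romik~\cite{AHR09}
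showed that it stops at time $(2+o(1))n$, and Bufetov, Gorin and
Romik~\cite{BGR22} proved that this absorbing time has GOE Tracy--Widom
fluctuations. He~\cite{He22} solved the corresponding problem for signed
permutations, that is, in type $B$. In the introduction of that paper he notes
that the process makes sense on any finite Coxeter group, and asks for the
asymptotics of its absorbing time. Among irreducible groups of growing rank, this
leaves type $D$.

If swaps are also undone, at a rate $q<1$, one obtains the \emph{random scan
Metropolis walk} for the Mallows measure. Metropolis walks on finite Coxeter
groups were introduced by Diaconis and Ram~\cite{DR00}. In type $A$, where the
walk is called biased card shuffling, Benjamini, Berger, Hoffman and
Mossel~\cite{BBHM05} found the order of the mixing time, Labb\'e and
Lacoin~\cite{LL19} proved cutoff, and Zhang~\cite{Zha24} found the cutoff
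profile. In type $B$, the signs of the entries form an \emph{Asymmetric Simple
Exclusion Process} (ASEP) with one open boundary. Cutoff for this projection is
due to Gantert, Nestoridi and Schmid~\cite{GNS23}, and its profile to He and
Schmid~\cite{HS23}. We know of no published cutoff theorem for the full random
scan walk in types $B$ or $D$.

This article settles both the absorbing time problem and the cutoff problem in
type $D$. The fluctuation results in~\cite{BGR22,He22,Zha24} rest on exact
identities in distribution, and we know of no such identity for the type $D$
walk with equal rates. We work instead with pathwise inequalities between height
functions, combined for $q>0$ with a first moment computation in the Hecke
algebra.

\subsection{Models}
\label{subsec:models}

\subsubsection*{Signed permutations}
Let $\Lambda_n:=\{\pm1,\dots,\pm n\}$. The group $B_n$ consists of the
permutations $w$ of $\Lambda_n$ such that $w(-x)=-w(x)$. Its Coxeter generators
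are
\[
s_0:=(-1,1),\qquad s_i:=(i,i+1)(-i-1,-i)\quad\text{for }1\le i\le n-1 .
\]
The subgroup $D_n$ consists of those $w$ for which an even number of
$w(1),\dots,w(n)$ are negative. Its Coxeter generators are $s_1,\dots,s_{n-1}$
and
\[
s_1':=s_0s_1s_0=(-1,2)(-2,1).
\]
We write $W_n$ for either group, $\ell$ for its length function and $w_0$ for its
longest element. The \emph{boundary generators} are $s_0$ in type $B$, and the
two generators $s_1,s_1'$ at the fork in type $D$. Fix $\alpha>0$, and set
$r_s:=\alpha$ for boundary generators and $r_s:=1$ for all the others.

\subsubsection*{The Metropolis walk}
Fix $q\in[0,1)$. The Metropolis walk $(X_t)_{t\ge0}$ on $W_n$ jumps from $w$ to
$ws$, for each generator $s$, at rate
\[
r_s\quad\text{if }\ell(ws)>\ell(w),\qquad\qquad
q\,r_s\quad\text{if }\ell(ws)<\ell(w).
\]
The standard choice of rates is $\alpha=1$. For $q>0$ the walk is reversible with
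respect to the \emph{Mallows measure} $\pi(w)\propto q^{-\ell(w)}$, and we put
\[
d_n(t):=\max_{w\in W_n}\|\P_w(X_t\in\cdot)-\pi\|_{\mathrm{TV}},\qquad
\tmix(\varepsilon):=\inf\{t\ge 0\colon d_n(t)\le\varepsilon\}.
\]

\subsubsection*{The oriented swap process}
This is the case $q=0$, started from the identity. It is eventually absorbed at
$w_0$. In type $B$, the \emph{last swap time} $U^B_n(k)$, for $0\le k\le n-1$, is
the time of the last jump that uses $s_k$. In type $D$ we define $U^D_n(k)$ in
the same way for $2\le k\le n-1$, and let $U^D_n(1)$ be the time of the last jump
that uses $s_1$ or $s_1'$. The \emph{absorbing times} are
\[
T^B_n:=\max_{0\le k\le n-1}U^B_n(k),\qquad
T^D_n:=\max_{1\le k\le n-1}U^D_n(k).
\]

\subsection{Main results}
\label{subsec:results}

Our first theorem is an interlacing property that holds for every finite $n$.

\begin{thm}
\label{thm:interlace}
Let $n\ge2$ and $\alpha>0$. The oriented swap processes on $B_{n-1}$, $D_n$ and
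$B_n$, all with boundary rate $\alpha$, can be coupled so that almost surely
\[
U^B_{n-1}(k-1)\le U^D_n(k)\le U^B_n(k-1)\qquad\text{for all }1\le k\le n-1 .
\]
In particular, $T^B_{n-1}\le T^D_n\le T^B_n$.
\end{thm}

Now let $0<q<1$. Denote by $\rho_\alpha$ the unique solution $z\in(0,1)$ of
$\alpha(1-z)-q\alpha z=(1-q)z(1-z)$, and set
\begin{equation}
\label{eq:rhoJ}
\rho:=\min\{\rho_\alpha,\tfrac12\},\qquad J:=(1-q)\rho(1-\rho).
\end{equation}
One has $\rho_\alpha\ge\frac12$ exactly when $\alpha\ge\frac12$, and in that case
$J=(1-q)/4$.

\begin{thm}
\label{thm:cutoff}
Fix $q\in(0,1)$, $\alpha>0$ and $\varepsilon\in(0,1)$. As $n\to\infty$, the
Metropolis walk on $D_n$ satisfies
\[
\tmix(\varepsilon)=\frac nJ+O\big(\sqrt n\,\log^2n\big).
\]
In particular, it exhibits cutoff. The same holds on $B_n$.
\end{thm}

Section~\ref{sec:heights} encodes the walks by height functions, and expresses
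the moves at the fork as compositions of type $B$ moves.
Theorem~\ref{thm:interlace} is proved in Section~\ref{sec:interlace} by folding
the type $D$ height function onto a half-line. Theorem~\ref{thm:cutoff} is proved
in Section~\ref{sec:cutoff}. Its lower bound follows directly from~\cite{HS23};
the new part is the upper bound.

Several of our tools come from earlier work. Lemma~\ref{lem:truncate} is a
version, for height functions, of the truncation operators of~\cite{AHR09}. The
device of forgetting the sign at a fork appears in~\cite{AALP23} for affine
groups. Bufetov and Nejjar~\cite{BN22} compared a segment with a longer one by
padding it with particles and computing in the Hecke algebra, and this idea is
also used in~\cite{HS23,Zha24}. The exponential observable in
Lemma~\ref{lem:duality} goes back to G\"artner~\cite{Gar88} and
Sch\"utz~\cite{Sch97}, and its use as a contraction follows~\cite{GPR09,LL19}.

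\subsection{Limit laws and the Coxeter number}
\label{subsec:limits}

He~\cite[Section~1.4]{He22} identified the law of $T^B_n$ with that of a last
passage time in a half-space, and deduced that $T_n=T^B_n$ satisfies, for all
$x\in\R$,
\begin{equation}
\label{eq:BBP}
\begin{aligned}
\P\big(T_n\le 4n+2^{4/3}n^{1/3}x\big)&\longrightarrow F_{\mathrm{GUE}}(x)
&&\text{if }\alpha>\tfrac12,\\
\P\big(T_n\le 4n+2^{4/3}n^{1/3}x\big)&\longrightarrow F_{\mathrm{GOE}}(x)^2
&&\text{if }\alpha=\tfrac12,\\
\P\Big(T_n\le \frac{n}{\alpha(1-\alpha)}+\sigma n^{1/2}x\Big)&\longrightarrow \Phi(x)
&&\text{if }\alpha<\tfrac12 .
\end{aligned}
\end{equation}
Here $F_{\mathrm{GUE}}$ and $F_{\mathrm{GOE}}$ are the Tracy--Widom distribution
functions, $\Phi$ is the standard normal one, and
$\sigma^2=\alpha^{-2}-(1-\alpha)^{-2}$.\footnote{The arXiv version
of~\cite{He22} prints a plus sign between the two terms of $\sigma^2$. We use the
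sign given by~\cite[Theorem~1.1(b)]{BBP05}, on which that result is based.}
Replacing $n$ by $n-1$ changes the centerings by $O(1)$ and the scales by a
factor $1+o(1)$. Theorem~\ref{thm:interlace} therefore gives the following.

\begin{coro}
\label{cor:limit}
The three limits in~\eqref{eq:BBP} hold for $T_n=T^D_n$.
\end{coro}

The groups of types $A_{n-1}$, $B_n$ and $D_n$ have Coxeter numbers $n$, $2n$ and
$2n-2$, and they are the only irreducible finite Coxeter groups of rank greater
than $8$. In type $A_{n-1}$, the absorbing time is $(2+o(1))n$ in
probability~\cite{AHR09} and the mixing time is $(2+o(1))n/(1-q)$~\cite{LL19}.
Combining this with~\eqref{eq:BBP}, Corollary~\ref{cor:limit} and
Theorem~\ref{thm:cutoff}, we obtain a statement that does not mention the type.

\begin{coro}
\label{cor:coxeter}
Take any sequence of irreducible finite Coxeter groups whose ranks tend to
infinity, let all rates $r_s$ equal $1$, and let $h$ denote the Coxeter number.
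\begin{enumerate}[label=(\roman*)]
\item The absorbing time of the OSP, divided by $2h$, tends to $1$ in
probability.
\item For fixed $q,\varepsilon\in(0,1)$, the Metropolis walk has
$\tmix(\varepsilon)\sim 2h/(1-q)$.
\end{enumerate}
\end{coro}

We do not determine the cutoff profile for $q>0$. Corollary~\ref{cor:limit}
suggests a window of order $n^{1/3}$ when $\alpha\ge\frac12$, so the error term
in Theorem~\ref{thm:cutoff} is probably not optimal.

\section{Height functions of signed permutations}
\label{sec:heights}

In this section we construct all the walks from Poisson clocks, in such a way
that their height functions evolve monotonically.

\subsection{Particles, cuts and heights}

Each generator $s$ is a product of one or two disjoint transpositions $(x,x')$
with $x<x'$, which we call the \emph{pairs} of $s$. When there are two, they are
mirror images $(x,x')$ and $(-x',-x)$. In both types,
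\begin{equation}
\label{eq:ascent}
\ell(ws)>\ell(w)\quad\Longleftrightarrow\quad w(x)<w(x')
\end{equation}
for any pair $(x,x')$ of $s$; see~\cite[Sections~8.1--8.2]{BB05}.

A \emph{configuration} is a set $A\subset\Lambda_n$ with
$A\cap(-A)=\varnothing$. We call its elements \emph{particles}. For $w\in B_n$
and $0\le k\le n-1$, the set
\[
A_k(w):=\{x\in\Lambda_n\colon w(x)<-k\}
\]
is a configuration with $n-k$ particles, and $A_k(ws)=s(A_k(w))$.

For $-n\le y\le n$, the \emph{cut} $y$ separates the $n+y$ leftmost sites of
$\Lambda_n$ from the others. Its location does not depend on $n$, and the pairs
of $s_i$ straddle the cuts $\pm i$. Let $\nu_A(y)$ be the number of particles of
$A$ to the left of the cut $y$. The \emph{height function} of $A$ is
\begin{equation}
\label{eq:height}
\psi_A(y):=n+|A|+y-2\nu_A(y).
\end{equation}
It has increments $\pm1$. Since at most one of the sites $\pm1$ is occupied,
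\begin{equation}
\label{eq:center}
\psi_A(1)-\psi_A(-1)\in\{0,2\}.
\end{equation}
If $|A|=n-k$, then moving all particles to the far left or to the far right gives
\begin{equation}
\label{eq:extremes}
|y+k|\le\psi_A(y)\le 2n-|y-k| .
\end{equation}

In type $D$ we discard the cut $0$. Thus the \emph{cuts of $W_n$} are the
integers $y$ with $o\le|y|\le n$, where $o:=0$ in type $B$ and $o:=1$ in type
$D$. At all cuts of $W_n$, the two bounds in~\eqref{eq:extremes} are attained by
$A_k(\id)$ and $A_k(w_0)$ respectively.

An element $w\in W_n$ is determined by the heights of
$A_0(w),\dots,A_{n-1}(w)$ at the cuts of $W_n$. This is clear in type $B$. In
type $D$ these heights determine $w(x)$ for $|x|\ge2$, and the parity condition
then determines $w(1)$.

\subsection{A graphical construction}
\label{subsec:graphical}

For $w\in B_n$ and $0\le i\le n-1$, let $R_iw$ be the longer and $L_iw$ the
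shorter of the elements $w,ws_i$ of $B_n$. By~\eqref{eq:ascent}, $R_i$ pushes the
particles of each $A_k(w)$ to the right within the pairs of $s_i$, and $L_i$
pushes them to the left. Hence these maps change a height function only at
$y=\pm i$, where
\begin{equation}
\label{eq:RL}
\begin{aligned}
R_i\psi(y)&=\min\{\psi(y-1),\psi(y+1)\}+1,\\
L_i\psi(y)&=\max\{\psi(y-1),\psi(y+1)\}-1 .
\end{aligned}
\end{equation}

The walk on $B_n$ is obtained by applying $R_i$ and $L_i$ at the rings of
independent Poisson clocks of rates $r_{s_i}$ and $qr_{s_i}$.

For the walk on $D_n$ we do the same for $i\ge2$, and add four clocks that apply
\begin{equation}
\label{eq:fork}
R_1R_0,\ R_1L_0\quad\text{at rate $\alpha$ each},\qquad\quad
L_1R_0,\ L_1L_0\quad\text{at rate $q\alpha$ each}.
\end{equation}
The map with index $0$ acts first. If the result is not in $D_n$, we multiply it
on the right by $s_0$, which does not affect heights at nonzero cuts. To see that
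this gives the correct rates, note that $\{R_0w,L_0w\}=\{w,ws_0\}$. Applying
$R_1$ to $w$ produces $ws_1$ if $w(1)<w(2)$. Applying it to $ws_0$ and returning
to $D_n$ produces $ws_1'$ if $w(-1)<w(2)$. In the other cases the result is $w$.
By~\eqref{eq:ascent}, the first two maps in~\eqref{eq:fork} therefore perform each
available upward boundary move at rate $\alpha$. In the same way, the last two
perform each available downward one at rate $q\alpha$.

The maps $R_i$, $R_1R_0$ and $R_1L_0$ will be called \emph{forward}.

\begin{lem}
\label{lem:monotone}
Through~\eqref{eq:RL}, the map attached to each clock acts on real functions on
the cuts of $W_n$. It changes the values at a single pair of cuts $\pm i$, using
only values at cuts $|y|\le i+1$. It preserves the pointwise order and commutes
with the addition of constants. A forward map does not decrease a height function
at any cut of $W_n$.
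\end{lem}

\begin{proof}
For $R_i$ and $L_i$ this is immediate. In each map in~\eqref{eq:fork}, the first
factor computes a value at $0$ from the values at $\pm1$ and changes nothing
else. The composition thus ignores the original value at $0$, and inherits the
stated properties from its factors.
\end{proof}

We will use the lemma in the following form, which we call the \emph{comparison
principle}. Suppose that two functions are updated by the same clocks at the cuts
$|y|<m$. If they are ordered on $|y|\le m$ at time $0$, and at $y=\pm m$ at all
times, then they are ordered on $|y|\le m$ at all times.

\section{Interlacing of the last swap times}
\label{sec:interlace}

Here we prove Theorem~\ref{thm:interlace}. Throughout the section $q=0$, so only
forward maps occur. Take independent Poisson clocks $c_0$ and $c_0'$ of rate
$\alpha$, and $c_1,c_2,\dots$ of rate $1$. We drive the processes of all ranks by
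these clocks, as follows:
\[
\begin{array}{c|ccc}
 & c_0 & c_0' & c_i\ \ (i\ge1)\\ \hline
\text{type }B & R_0 & \text{no effect} & R_i\\
\text{type }D & R_1R_0 & R_1L_0 & R_{i+1}
\end{array}
\]
A clock is ignored if the rank is too small for its map to be defined.

By~\eqref{eq:center}, a height function satisfies $R_0\psi(0)=\psi(-1)+1$ and
$L_0\psi(0)=\psi(1)-1$. In type $D$, the function $\tilde\psi$ obtained after a
ring of a boundary clock is therefore given by
\begin{align}
\label{eq:c0}
c_0\colon\quad&\tilde\psi(-1)=\psi(-2)+1,
&&\tilde\psi(1)=\min\{\psi(2)+1,\psi(-1)+2\},\\
\label{eq:c0p}
c_0'\colon\quad&\tilde\psi(-1)=\min\{\psi(-2)+1,\psi(1)\},
&&\tilde\psi(1)=\psi(1).
\end{align}

\subsection{Changing the rank}

Fix a type. For $o\le k\le m-1$, let $\psi^{m,k}_t$ be the height function of
$A_k(X_t)$, where $X$ is the OSP on $W_m$, and let $U_m(k)$ be the corresponding
last swap time. We claim that
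\begin{equation}
\label{eq:lastswap}
U_m(k)=\inf\{t\colon\psi^{m,k}_t(k)=2m\}.
\end{equation}
Indeed, the condition on the right says that $A_k(X_t)=\{k+1,\dots,m\}$. This
configuration is reached by a jump across the cut $k$. Such a jump uses $s_k$, or
one of $s_1,s_1'$ when $k=1$ in type $D$. The configuration never changes
afterwards, and by~\eqref{eq:ascent} these generators can no longer increase the
length.

\begin{lem}
\label{lem:truncate}
For $o\le k\le m-1$, all $t\ge0$ and all cuts $y$ of $W_m$,
\[
\psi^{m,k}_t(y)=\min\big\{\psi^{m+1,k}_t(y),\,2m-|y-k|\big\}.
\]
\end{lem}

\begin{proof}
Both sides equal $|y+k|$ at time $0$. At $y=\pm m$ we have $|y+k|=2m-|y-k|$, and
heights do not decrease, so both sides are constant in time there. The remaining
cuts are updated by the formula for $R_i$ in~\eqref{eq:RL} and, in type $D$,
by~\eqref{eq:c0} and~\eqref{eq:c0p}. Each of these formulas commutes with
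pointwise minima. Each also fixes $2m-|y-k|$, which is the height function of the
absorbing state. So the two sides obey the same recursion.
\end{proof}

\subsection{Folding at the fork}

Fix $1\le k\le n-1$. Let $\psi_t$ be the function $\psi^{n+1,k}_t$ of type $D$,
and let $\varphi_t$ be the function $\psi^{n,k-1}_t$ of type $B$. Under our
coupling, the cuts $\pm(y+1)$ of $\psi$ correspond to the cuts $\pm y$ of
$\varphi$. The type $D$ process has the additional clock $c_0'$. The next lemma
shows that its total effect on the right half of the height function is bounded,
however long the process runs.

\begin{lem}
\label{lem:fold}
For all $t\ge0$ and $0\le y\le n$, we have
$\varphi_t(y)\le\psi_t(y+1)\le\varphi_t(y)+2$.
\end{lem}

\begin{proof}
We argue by induction over the rings, and mark values just after a ring with a
tilde. At time $0$,
\begin{equation}
\label{eq:initial}
\psi(-y-1)=\varphi(-y),\qquad\psi(y+1)=\varphi(y)+2\qquad\text{for }0\le y\le n .
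\end{equation}
Recall that a ring of $c_0$ gives $\tilde\varphi(0)=\varphi(-1)+1$.

For the lower bound we show that the inequalities
\[
\psi(-y-1)\ge\varphi(-y),\qquad\psi(y+1)\ge\varphi(y)\qquad\text{for }0\le y\le n
\]
are preserved. A clock $c_i$ with $i\ge1$ applies the same monotone rule to both
sides. The clock $c_0'$ does not decrease $\psi$ and does not change $\varphi$.
For $c_0$, we get from~\eqref{eq:center} and~\eqref{eq:c0} that
\[
\tilde\psi(1)\ge\tilde\psi(-1)=\psi(-2)+1\ge\varphi(-1)+1=\tilde\varphi(0).
\]

For the upper bound, introduce the \emph{folded} function
\[
g(y):=\min\{\psi(-y-1),\,\psi(y+1)-2\},\qquad 0\le y\le n .
\]
We show that the inequalities
\begin{equation}
\label{eq:invariant}
g(y)\le\varphi(-y),\qquad\psi(y+1)-2\le\varphi(y)\qquad\text{for }0\le y\le n
\end{equation}
are preserved; they hold at time $0$ by~\eqref{eq:initial}. By~\eqref{eq:center}
we always have $g(0)=\psi(1)-2$, so the two inequalities coincide at $y=0$.

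A clock $c_i$ with $i\ge1$ updates $\psi$ at the cuts $i+1$ and $-i-1$
simultaneously. Hence $\tilde g(i)=\min\{g(i-1),g(i+1)\}+1$,
and~\eqref{eq:invariant} is preserved by monotonicity. By~\eqref{eq:c0p}, the
clock $c_0'$ changes only $\psi(-1)$. Since $g(0)=\psi(1)-2$, it changes none of
the terms in~\eqref{eq:invariant}. Finally, $c_0$ affects only the case $y=0$.
By~\eqref{eq:c0},
\[
\tilde g(0)=\min\{\tilde\psi(-1),\tilde\psi(1)-2\}
\le\min\{\psi(-2)+1,\psi(2)-1\}=g(1)+1,
\]
and this is at most $\varphi(-1)+1=\tilde\varphi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interlace}]
By~\eqref{eq:lastswap} and Lemma~\ref{lem:truncate},
\begin{align*}
U^B_{n-1}(k-1)&=\inf\{t\colon\varphi_t(k-1)+2\ge2n\},\\
U^D_n(k)&=\inf\{t\colon\psi_t(k)\ge2n\},\\
U^B_n(k-1)&=\inf\{t\colon\varphi_t(k-1)\ge2n\}.
\end{align*}
Lemma~\ref{lem:fold} with $y=k-1$ shows that these three times are in weakly
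increasing order. The clocks are the same for all $k$, so we may take the maximum
over $k$ to obtain the statement about absorbing times.
\end{proof}

\begin{ex}
Let $n=2$. The process on $D_2$ makes its first jump at the first ring of $c_0$
or $c_0'$, and its last jump at the next ring of $c_0$ after that. So $T^D_2$ is
the time of either the first or the second ring of $c_0$. The process on $B_1$ is
absorbed at the first ring of $c_0$, and the process on $B_2$ needs at least two.
\end{ex}

\begin{rem}
The state of the OSP is the Demazure product of the word formed by the rings of
clocks attached to the generators. Inserting letters can only increase this
product in the Bruhat order, so the absorbing time is stochastically decreasing
in each rate. The GUE limit in Corollary~\ref{cor:limit} therefore also holds
when $s_1$ and $s_1'$ have different rates, both greater than $\frac12$.
\end{rem}

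\section{From stationary growth to cutoff}
\label{sec:cutoff}

This section proves Theorem~\ref{thm:cutoff}, in both types at once. The upper
bound has three steps. We first show that, in a group of much larger rank, the
heights near the origin have grown enough by a time close to $n/J$. We then
deduce that the walk on $W_n$ is near $w_0$ at that time, in an exponentially
weighted sense. Finally, we show that this weighted distance contracts at a rate
that does not depend on $n$.

Throughout, $0<q<1$ and $n$ is large. With $\rho$ as in~\eqref{eq:rhoJ}, we set
\[
Q:=1/q,\qquad\theta:=Q^\rho,\qquad\beta:=1-2\rho,\qquad
\Delta:=\sqrt n\log^2n,\qquad t_1:=\frac{n+\Delta}{J}.
\]
Constants denoted by $C$ depend only on $q$ and $\alpha$.

\subsection{The lower bound}
\label{subsec:lower}

Consider the indicators of the events $\{X_t(i)<0\}$, for $o<i\le n$. They form
an ASEP on $m=n-o$ sites with jump rates $1$ to the right and $q$ to the left.
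The right end is closed, and at the left end particles enter at rate $\alpha$ and
leave at rate $q\alpha$. In type $D$ this follows from~\eqref{eq:fork}: the map
$R_1R_0$ makes $w(2)$ negative, $L_1L_0$ makes it positive, and the other two do
not change its sign.

He and Schmid~\cite[Theorem~1.1]{HS23} proved that, for each $c\in\R$, the
worst-case total variation distance of this ASEP at time $m/J+cm^{\kappa}$
converges to $1-F(c)$. Here $F$ is a continuous distribution function, and
$\kappa=\frac13$ if $\rho_\alpha\ge\frac12$ and $\kappa=\frac12$ otherwise. Total
variation distance does not increase under projection, so
\begin{equation}
\label{eq:lower}
d_n(n/J-\Delta)\longrightarrow1 .
\end{equation}

\subsection{Factorization and duality}

For a generator $s$, let $\cT_s$ be the stochastic matrix on the group that moves
$w$ to $ws$ with probability $1$ if this increases the length, and with
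probability $q$ if not. Otherwise it leaves $w$ in place. These matrices
represent right multiplication by the generators of the Iwahori--Hecke algebra;
see~\cite{DR00,Buf20}. In particular, the product $\cT_v$ of the matrices $\cT_s$
along a reduced word of $v$ depends only on $v$, and the matrices $\cT_v$ span an
algebra.

The generator $\sum_sr_s(\cT_s-I)$ of the walk belongs to this algebra, and hence
so does the transition matrix $P_t$. Since $\delta_{\id}\cT_v=\delta_v$, the
coefficients of $P_t$ are
\begin{equation}
\label{eq:factor}
P_t=\sum_vP_t(\id,v)\,\cT_v .
\end{equation}

Define the \emph{mass} of a configuration $A$ to be the row vector
\[
m_A(x):=\begin{cases}Q^{|\{a\in A\colon a<x\}|}&\text{if }x\in A,\\
0&\text{otherwise.}\end{cases}
\]
The total mass to the left of the cut $y$ is
\[
Z_A(y):=\frac{Q^{\nu_A(y)}-1}{Q-1}.
\]
Let $K_s$ be the stochastic matrix on sites that satisfies
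\[
K_s(x,x')=1,\qquad K_s(x',x)=q,\qquad K_s(x',x')=1-q
\]
for each pair $(x,x')$ of $s$, and fixes all other sites. A row vector $\mu$ is
invariant under $K_s$ whenever $\mu(x')=Q\mu(x)$ for each pair of $s$.

\begin{lem}
\label{lem:duality}
For every $w$, every $k$ and every generator $s$,
\[
\sum_{u}\cT_s(w,u)\,m_{A_k(u)}=m_{A_k(w)}K_s .
\]
\end{lem}

\begin{proof}
Write $A=A_k(w)$. Suppose first that $s(A)=A$, so that each pair of $s$ is empty
or full. No particle lies strictly between the two sites of a full pair $(x,x')$.
Indeed, only the pairs of $s_1'$ have a site in between, and that site is $-x$ or
$-x'$. Hence $m_A(x')=Qm_A(x)$ for each pair, and both sides equal $m_A$.

Now suppose that $s(A)\ne A$. Then no pair is full, since the mirror image of a
full pair is empty. If a pair $(x,x')$ has its particle at $x$, then $w(x)<w(x')$,
and the upper site $-x$ of the mirror pair is empty. If the particle is at $x'$,
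then $w(x)>w(x')$, and the lower site $-x'$ of the mirror pair is empty. So the
particles in the pairs of $s$ either all move right with probability $1$, or all
move left with probability $q$. Each of them thus moves according to $K_s$.

Such a move preserves the order of the particles. This is clear for $s_i$. For
$s_1'$, either the four consecutive sites $\pm1,\pm2$ hold one particle, or the
move exchanges $\{-2,-1\}$ and $\{1,2\}$ in an order-preserving way. Hence every
particle keeps its mass, and the identity follows by linearity.
\end{proof}

\subsection{Growth in a group of larger rank}
\label{subsec:growth}

Let $N$ be the least integer such that $N-n$ is even and $2\rho N\ge n+8n/J$.
Then $n<N\le Cn$. Let $G$ be the set of all $v\in W_N$ such that
\begin{equation}
\label{eq:good}
\psi_{A_k(v)}(y)\ge2n+\beta(|y|-k)\qquad
\text{for all $0\le k\le n-1$ and all cuts $o\le|y|\le n$,}
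\end{equation}
where the heights are computed in rank $N$.

\begin{prop}
\label{prop:growth}
Let $Y$ be the walk on $W_N$ started from the identity. For large $n$, we have
$\P(Y_{t_1}\notin G)\le n^{-3}$.
\end{prop}

The proof compares all the heights with a single even function $\chi_t$ on the
cuts of $W_N$, whose increments are stationary. Let $\eta_{o+1},\dots,\eta_N$ be
independent Bernoulli variables of mean $\rho$, and put
\[
\chi_0(y):=\sum_{i=o+1}^{|y|}(1-2\eta_i),\qquad
M:=\max_y\big|\chi_0(y)-\beta|y|\big| .
\]
Define $a$ by $a(1-\rho)-q\alpha\rho=J$. Since $\rho\le\rho_\alpha$, we have
$0<a\le\alpha$. We let $\chi$ evolve with the clocks of $Y$, with two changes:
\begin{enumerate}[label=(\roman*)]
\item each ring of the clock of $R_0$ in type $B$, or of $R_1R_0$ in type $D$, is
used only with probability $a/\alpha$, independently;
\item an additional clock of rate $(1-q)(1-\rho)$ resets $\chi(\pm N)$ to
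$\chi(N-1)+1$.
\end{enumerate}
The function $\chi_t$ stays even and has increments $\pm1$ on $\{o,\dots,N\}$. In
type $D$, on such a function $R_1R_0$ and $L_1L_0$ reset $\chi(\pm1)$ to
$\chi(2)+1$ and $\chi(2)-1$ respectively, while $R_1L_0$ and $L_1R_0$ have no
effect.

In both types, then, the variables $\eta_i$ defined by
$\chi(i)-\chi(i-1)=1-2\eta_i$ form an ASEP with open ends. Particles enter on the
left at rate $a$, leave on the left at rate $q\alpha$, and leave on the right at
rate $(1-q)(1-\rho)$. The Bernoulli product measure is stationary for it. To check
this, divide the net probability flow into a state $\eta$ by the probability of
$\eta$. The left end, the bulk and the right end contribute
\[
(1-q)(\eta_{o+1}-\rho),\qquad(1-q)(\eta_N-\eta_{o+1}),\qquad(1-q)(\rho-\eta_N),
\]
and these sum to zero. The mean current across each cut is $J$, so
\begin{equation}
\label{eq:mean}
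\E\chi_t(y)=\beta(|y|-o)+2Jt .
\end{equation}
We also need a concentration estimate, which is proved in
Appendix~\ref{app:concentration}.

\begin{lem}
\label{lem:concentration}
With probability $1-o(n^{-3})$, we have $M\le\Delta-1$ and
$|\chi_{t_1}(y)-\E\chi_{t_1}(y)|\le\Delta$ for all cuts $y$ of $W_N$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
The clock in (ii) has rate at most $1$, and $t_1\le2n/J$. Outside an event of
exponentially small probability, it therefore rings at most $4n/J$ times by time
$t_1$. Assume this, and assume that the event in Lemma~\ref{lem:concentration}
occurs.

Fix $0\le k\le n-1$, and let $\psi_t$ be the height function of $A_k(Y_t)$. We
claim that
\begin{equation}
\label{eq:above}
\psi_t\ge\chi_t-M-\beta k\qquad\text{for }0\le t\le t_1 .
\end{equation}
At time $0$ the right-hand side is at most $\beta(|y|-k)\le|y+k|=\psi_0(y)$. At
$y=\pm N$ it is always at most $\beta N+8n/J\le N-n$, whereas
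$\psi_t(\pm N)=N\pm k$. The rings discarded in (i) apply forward maps to $\psi$,
so they do not decrease it. All other rings at cuts $|y|<N$ preserve the
inequality by Lemma~\ref{lem:monotone}. This proves~\eqref{eq:above}.

By~\eqref{eq:mean}, we have $\chi_{t_1}(y)\ge\beta|y|-1+2n+\Delta$. Substituting
this into~\eqref{eq:above} gives~\eqref{eq:good} for $v=Y_{t_1}$.
\end{proof}

\subsection{Returning to rank $n$}

A configuration $A\subset\Lambda_n$ with $n-k$ particles has
$\nu_A(y)\ge(y-k)^+$. We measure its distance from the extreme case by
\[
H_k(A):=\max_{o\le|y|\le n}\theta^{k-y}\big(Z_A(y)-Z^*_k(y)\big),
\qquad\text{where}\quad Z^*_k(y):=\frac{Q^{(y-k)^+}-1}{Q-1}.
\]

\begin{prop}
\label{prop:near}
Let $X$ be the walk on $W_n$ started from the identity. For large $n$ and every
$0\le k\le n-1$,
\[
\P\big(H_k(A_k(X_{t_1}))>n^5\big)\le2n^{-3}.
\]
\end{prop}

\begin{proof}
Write $A_t:=A_k(X_t)$. Consider the following two configurations in $\Lambda_N$,
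each with $N-k$ particles:
\[
\xi:=\{-n,\dots,-k-1\}\cup\{n+1,\dots,N\},\qquad\zeta:=\{-N,\dots,-k-1\}.
\]
We have $\zeta=A_k(\id)$ in rank $N$. We also have $\xi=A_k(w)$, where $w$ fixes
$1,\dots,n$ and negates $n+1,\dots,N$. This $w$ lies in $W_N$ because $N-n$ is
even. Run the walk on $W_N$ from $w$, and let $\xi_t$ be its image under $A_k$.

Let this walk share the clocks of $X$. Then
\begin{equation}
\label{eq:padding}
\nu_{A_t}(y)\le\nu_{\xi_t}(y)\qquad\text{for all $t$ and all $o\le|y|\le n$.}
\end{equation}
Indeed, equality holds at time $0$. At $y=-n$ the left-hand side is zero. At
$y=n$ it equals $n-k$, while at most $N-n$ particles of $\xi_t$ lie to the right
of that cut. So~\eqref{eq:padding} follows from~\eqref{eq:height} and the
comparison principle. It implies that
$Z_{\xi_t}(y)\ge Z_{A_t}(y)\ge Z_k^*(y)$, so it is enough to prove the stated
bound for $H_k(\xi_{t_1})$.

By~\eqref{eq:factor} in rank $N$, the law of $\xi_{t_1}$ is that of a
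configuration $\xi'$ sampled in two stages. First take $v$ with the law of
$Y_{t_1}$; then take $u$ with law $\delta_w\cT_v$ and put $\xi':=A_k(u)$. Let
$K_v$ be the product of the matrices $K_s$ along a reduced word of $v$. Applying
Lemma~\ref{lem:duality} along this word, once from $w$ and once from the identity,
we get
\begin{equation}
\label{eq:twice}
\E[m_{\xi'}\mid v]=m_\xi K_v,\qquad m_{A_k(v)}=m_\zeta K_v .
\end{equation}

Define $\mu(x):=Q^{x-k-1}$ for $x>0$ and $\mu(x):=Q^{x-k+o}$ for $x<0$. Then
$\mu(x')=Q\mu(x)$ for each pair of each generator of $W_N$, so $\mu K_v=\mu$.
Moreover, $m_\xi$ agrees with $Q^{n-N}m_\zeta$ at the negative particles of
$\xi$, and with $\mu$ at the positive ones. Hence $m_\xi\le Q^{n-N}m_\zeta+\mu$.
As $K_v$ has nonnegative entries, \eqref{eq:twice} gives
\[
\E[m_{\xi'}\mid v]\le Q^{n-N}m_{A_k(v)}+\mu .
\]
We sum this over the sites to the left of a cut $y$ with $o\le|y|\le n$. In the
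sum of $\mu$, the sites $x>k$ contribute exactly $Z^*_k(y)$. The other sites
satisfy $x\le\min\{y,k\}$, so they contribute at most
$CQ^{\min\{y-k,0\}}\le C\theta^{y-k}$. For the first term, if $v\in G$
then~\eqref{eq:height} and~\eqref{eq:good} give
\[
n-N+\nu_{A_k(v)}(y)=n+\frac{y-k-\psi_{A_k(v)}(y)}2
\le\frac{(1-\beta)(y-k)}2=\rho(y-k),
\]
and so $Q^{n-N}Z_{A_k(v)}(y)\le C\theta^{y-k}$. Altogether,
\[
\E\big[\theta^{k-y}\big(Z_{\xi'}(y)-Z^*_k(y)\big)\,\big|\,v\big]\le C
\qquad\text{for }v\in G .
\]
The variables inside the expectation are almost surely nonnegative. By Markov's
inequality, a union bound over $y$ and Proposition~\ref{prop:growth}, we conclude
that $\P(H_k(\xi')>n^5)\le n^{-3}+Cn^{-4}$.
\end{proof}

\subsection{Contraction and coalescence}

The observable $Z$ also gives exponential convergence, at a rate that is uniform
in $n$.

\begin{lem}
\label{lem:contract}
There is a constant $\gamma=\gamma(q,\alpha)>0$ with the following property. Let
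$A_t$ and $A_t'$ be the images under $A_k$ of two walks on $W_n$ with
deterministic initial states, and let $H\ge0$. If
$Z_{A_0}(y)-Z_{A_0'}(y)\le H\theta^{y-k}$ at all cuts of $W_n$, then
\[
\E Z_{A_t}(y)-\E Z_{A_t'}(y)\le He^{-\gamma t}\theta^{y-k}
\]
at all these cuts, for all $t\ge0$.
\end{lem}

\begin{proof}
Let $z_t(y)$ denote the left-hand side; it vanishes at $y=\pm n$. By
Lemma~\ref{lem:duality}, expected mass flows from $x$ to $x'$ at the net rate
$r_s\,\E[m(x)-q\,m(x')]$ along each pair $(x,x')$ of each generator $s$. Adding up
the flows across a cut, we find that $\partial_tz=\cL z$ for $|y|<n$. Here
\[
\cL z(y)=r_{s_{|y|}}\big[z(y-1)-(1+q)z(y)+qz(y+1)\big],
\]
except at $y=\pm1$ in type $D$. In that case the cut $-1$ is straddled by the
pairs $(-2,\pm1)$ and the cut $1$ by the pairs $(\pm1,2)$. The two sites $\pm1$
together carry the mass between these cuts, so
\begin{align*}
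\cL z(-1)&=\alpha\big[2z(-2)-(2+q)z(-1)+qz(1)\big],\\
\cL z(1)&=\alpha\big[z(-1)-(1+2q)z(1)+2qz(2)\big].
\end{align*}
For $f(y)=\theta^y$, the three brackets are equal to
\begin{gather*}
-(\theta-1)(1-q\theta)\,\theta^{y-1},\\
-(\theta-1)(2-q\theta-q\theta^2)\,\theta^{-2},\qquad
-(\theta-1)(1+\theta-2q\theta^2)\,\theta^{-1}.
\end{gather*}
They are negative, because $\theta>1$ and $q\theta^2\le1$. Hence
$\cL f\le-\gamma f$ for some $\gamma>0$ that depends only on $q$ and $\alpha$.

The function $He^{-\gamma t}\theta^{y-k}$ is therefore a supersolution, and it
dominates $z$ at $t=0$ and at $y=\pm n$. The off-diagonal coefficients of $\cL$
are nonnegative, so the maximum principle gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Run the walks on $W_n$ from all initial states with the same clocks. Fix
$0\le k\le n-1$, and let $A_t$ and $A_t'$ be the images under $A_k$ of the walks
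started from $\id$ and $w_0$ respectively. By~\eqref{eq:extremes} and the
comparison principle, the function $\nu$ of any other walk lies between
$\nu_{A_t'}$ and $\nu_{A_t}$. In particular, $Z^*_k\le Z_{A_t'}\le Z_{A_t}$.

Put $t_2:=t_1+9\gamma^{-1}\log n$. On the event $\{H_k(A_{t_1})\le n^5\}$, we may
apply Lemma~\ref{lem:contract} from time $t_1$ with $H=n^5$. It bounds the
conditional expectation of $Z_{A_{t_2}}(y)-Z_{A'_{t_2}}(y)$ by
$n^{-4}\theta^{y-k}$. This difference is nonnegative, and if it is not zero then
it is at least
\[
Q^{\nu_{A'_{t_2}}(y)}\ge Q^{(y-k)^+}\ge\theta^{y-k}.
\]
So it is nonzero with conditional probability at most $n^{-4}$. There are fewer
than $2n$ cuts with $|y|<n$. Together with Proposition~\ref{prop:near}, this shows
that $\nu_{A_{t_2}}$ and $\nu_{A'_{t_2}}$ agree at all cuts of $W_n$ with
probability at least $1-4n^{-3}$.

Now take a union bound over $k$. Since the heights determine the group element,
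all the walks coincide at time $t_2$ with probability at least $1-4n^{-2}$. Hence
$d_n(t_2)\le4n^{-2}$. As $t_2=n/J+O(\Delta)$, this and~\eqref{eq:lower} prove the
theorem.
\end{proof}

\appendix

\section{Concentration of the stationary height function}
\label{app:concentration}

We prove Lemma~\ref{lem:concentration}. We use Rio's
inequality~\cite[Theorem~2.1]{Rio09}: for $p>2$ and martingale differences $E_j$,
\begin{equation}
\label{eq:rio}
\Big\|\sum_jE_j\Big\|_p^2\le(p-1)\sum_j\|E_j\|_p^2 .
\end{equation}
Take $p:=\lceil\log n\rceil$. Applying~\eqref{eq:rio} and Doob's maximal
inequality to the random walk $\chi_0$ gives $\|M\|_p\le C\sqrt{pn}$.

Fix a cut $y$ and put $F:=\chi_{t_1}(y)$. Let $u_j:=\min\{j,t_1\}$ for
$0\le j\le\lceil t_1\rceil$, and let $\mathcal F_j$ be generated by $\chi_0$ and
all the randomness used up to time $u_j$. By the Markov property,
$\E[F\mid\mathcal F_j]=g_j(\chi_{u_j})$ for a deterministic function $g_j$. Every
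update of $\chi$ preserves order and commutes with the addition of constants, so
it does not increase distances in the supremum norm. Hence $g_j$ is $1$-Lipschitz
in that norm.

Write $F-\E F=\sum_{j\ge0}E_j$, where $E_0:=g_0(\chi_0)-\E F$ and
$E_j:=g_j(\chi_{u_j})-\E[g_j(\chi_{u_j})\mid\mathcal F_{j-1}]$ for $j\ge1$.
Comparing $\chi_0$ with an independent copy gives $|E_0|\le M+\E M$.

For $j\ge1$, let $V_j$ be the largest number of rings during $(u_{j-1},u_j]$ at a
single pair of cuts. A ring changes $\chi$ by at most $2$, so
$|g_j(\chi_{u_j})-g_j(\chi_{u_{j-1}})|\le2V_j$. The variable $g_j(\chi_{u_{j-1}})$
is $\mathcal F_{j-1}$-measurable and $V_j$ is independent of $\mathcal F_{j-1}$.
Thus $|E_j|\le2V_j+2\E V_j$. Since $V_j$ is a maximum of at most $N+1$ Poisson
variables with bounded means, $\|V_j\|_p\le(N+1)^{1/p}\,Cp\le Cp$.

Now~\eqref{eq:rio} gives $\|F-\E F\|_p\le C\sqrt n\,p^{3/2}$. By Markov's
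inequality, each of the events $\{|F-\E F|>\Delta\}$ and $\{M>\Delta-1\}$ has
probability at most $(C/\sqrt{\log n})^{p}$, which decays faster than any power of
$n$. A union bound over the $O(n)$ cuts completes the proof. \qed

\end{document}
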